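\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{Circular chromatic index of graphs of\\ maximum degree $3$ and given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph $G$ of maximum degree $3$ and girth at least
$3000(p+1)$ has $\chi_c'(G)\le 3+1/p$. The girth previously required for
this bound was $p^{\Theta(p)}$. The linear dependence on $p$ is best
possible, even for $2$-edge connected cubic graphs. More generally, for
each $\Delta\ge3$, the best upper bound on the circular chromatic index
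of graphs of maximum degree $\Delta$ and girth at least $g$ is
$\Delta+\Theta(1/g)$. The main step shows that a graph of maximum degree
$3$ and girth at least $1000(k+3)$ is $3$-edge colorable if each vertex
is within distance $k$ of a vertex of degree at most $2$.
\end{abstract}

\section{Introduction}

Our graphs are loopless, and they are finite except for one covering
tree used in Section~\ref{sec:class1}. Two parallel edges count as a
cycle of length $2$, and a forest has infinite girth. A \emph{circular
$r$-edge coloring} of a graph $G$ maps its edges to the circle
$\mathbb R/r\mathbb Z$ so that adjacent edges are sent to points at
distance at least $1$. The least $r$ for which such a coloring exists is
the \emph{circular chromatic index} $\chi_c'(G)$. It is related to the
chromatic index by $\chi'(G)=\lceil\chi_c'(G)\rceil$; see \cite{Zhu}.
The distance between two edges is the least distance from an end of one
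to an end of the other. A set of edges is \emph{$a$-separated} if any two
of its members are at distance at least $a$.

Let $H_1$ and $H_2$ arise from a triple edge and from $K_4$,
respectively, by subdividing one edge. Afshani, Ghandehari, Ghandehari,
Hatami, Tusserkani and Zhu showed that excluding these two graphs
improves the bound $\chi_c'\le4$ for maximum degree $3$.

\begin{known}[\cite{AGGHTZ}]\label{thm:A}
A graph of maximum degree $3$ with no subgraph $H_1$ or $H_2$ has
circular chromatic index at most $11/3$.
\end{known}

The Petersen graph attains this bound, so a smaller bound requires
further excluded subgraphs. Kr\'al', M\'a\v cajov\'a, Maz\'ak and Sereni
\cite{KMMS} obtained $7/2$ by excluding the cycles of lengths $3$ and
$5$. The best bounds we know of for large girth are due to Kaiser,
Kr\'al' and \v Skrekovski.

\begin{known}[\cite{KKS}]\label{thm:B}
Let $p\ge2$. A bridgeless cubic graph has circular chromatic index at
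most $3+1/p$ if its girth is at least $2(2p)^{2p-2}$ for even $p$, or at
least $2(2p)^{2p}$ for odd $p$.
\end{known}

In terms of the girth $g$, this bound is $3+O(\log\log g/\log g)$. Let
$\epsilon_\Delta(g)$ be the supremum of $\chi_c'(G)-\Delta$ over all
graphs $G$ of maximum degree $\Delta$ and girth at least $g$. Kaiser,
Kr\'al', \v Skrekovski and Zhu \cite{KKSZ} proved that
$\epsilon_\Delta(g)\to0$ for every $\Delta$, while Kochol's snarks
\cite{Kochol} show that the value $3$ is not forced by any girth, even
for highly connected cubic graphs. To find how far the bound of
Theorem~\ref{thm:A} drops when all short cycles are excluded, one has to
answer the following question.

\begin{question}\label{q}
What is the order of magnitude of $\epsilon_3(g)$, and more generally of
$\epsilon_\Delta(g)$?
\end{question}

Our main result is the following. Here and below, $p$ and $k$ are
positive integers.

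\begin{theorem}\label{thm:main}
If $G$ has maximum degree at most $3$ and girth at least $3000(p+1)$,
then $\chi_c'(G)\le 3+1/p$.
\end{theorem}

This improves Theorem~\ref{thm:B} for every $p\ge3$, that is, for every
bound below $7/2$. It gives nothing new for graphs of small girth. The
result extends to all degrees, and its dependence on $p$ is optimal up
to a constant factor.

\begin{theorem}\label{thm:delta}
There is an absolute constant $C$ such that, for every $\Delta\ge3$, each
graph $G$ of maximum degree at most $\Delta$ and girth at least
$Cp\Delta\log\Delta$ has $\chi_c'(G)\le\Delta+1/p$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Delta,g\ge3$.
\begin{enumerate}
\item[(i)] Some graph $G$ of maximum degree $\Delta$ and girth at least
$g$ has $\chi_c'(G)>\Delta+1/(2g+3)$.
\item[(ii)] Some $2$-edge connected cubic graph $G$ of girth at least $g$
has $\chi_c'(G)>3+1/(60g+1)$.
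\end{enumerate}
\end{theorem}

Together these theorems answer Question~\ref{q}.

\begin{corollary}\label{cor:theta}
For each fixed $\Delta\ge3$ we have $\epsilon_\Delta(g)=\Theta(1/g)$. In
particular, for all $g\ge3$,
\[
\frac1{2g+3}<\epsilon_3(g)\le\frac{9000}{g}.
\]
\end{corollary}

For the explicit upper bound, use $\chi_c'\le4$ if $g\le9000$, and take
$p=\lfloor g/3000\rfloor-1$ otherwise.

As in \cite{KKS}, we start from an edge coloring with a few faulty edges
and spread each fault over its neighborhood. For the bound $3+1/p$, the
faults should be at distance of order $p$ from each other. In \cite{KKS}
each fault is placed on an odd cycle of a fixed $2$-factor. Such a cycle
may offer only $g$ positions, while a ball of radius $p$ may have
exponentially many edges. We instead choose the faulty edges first and
then color the rest of the graph. Theorem~\ref{thm:main} is thereby
reduced to a statement about ordinary edge colorings.

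\begin{theorem}\label{thm:class1}
Let $H$ have maximum degree at most $3$ and girth at least $1000(k+3)$.
If every vertex of $H$ is within distance $k$ of a vertex of degree at
most $2$, then $H$ is $3$-edge colorable.
\end{theorem}

The proof uses a randomized form of splitting along trails, a method
that goes back to Gabow \cite{Gabow}; for the device of adding a matching
to make the degree a power of two, see Alon \cite{Alon}. Two further
ideas come from the theory of local algorithms. An algorithm that
inspects few vertices of a graph of large girth is unlikely to find a
cycle (compare \cite{BGR}), and the Local Lemma can make a randomized
local algorithm succeed everywhere at once (compare \cite{Bernshteyn}).

\section{Graphs with many vertices of small degree}\label{sec:class1}

This section proves Theorem~\ref{thm:class1}. We begin with two lemmas.

\begin{lemma}\label{lem:match}
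Let $d\ge3$, and let $H$ have maximum degree at most $d$ and girth greater
than $4k+2$. Suppose that every vertex is within distance $k$ of a vertex
of degree less than $d$.
\begin{enumerate}
\item[(i)] For every edge $uv$ there is a path $uv\cdots w$ of length at
most $2k+1$ such that $w$ has degree less than $d$. This also holds when
$H$ is infinite.
\item[(ii)] $H$ has a matching that covers all vertices of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $uv$ one edge at a time. Unless we reach a vertex of degree less
than $d$, we obtain a path of length $k+1$. Append a path of length at
most $k$ leading to such a vertex, and cancel any backtracking. The first
edge is not cancelled, and by the girth assumption the result is a path.
This proves (i).

Let $W$ be the set of vertices of degree $d$. By a standard form of
Tutte's theorem \cite{LP}, some matching covers $W$ provided that, for
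every vertex set $S$, at most $|S|$ odd components of $H-S$ are contained
in $W$. Let $U$ be such a component and let $u\in U$. Apply (i) to the
$d$ edges at $u$. The resulting paths share only $u$, by the girth
assumption, and each of them leaves $U$. So at least $d$ edges join $U$
to $S$. As at most $d|S|$ edges meet $S$, statement (ii) follows.
\end{proof}

The next lemma is the general Local Lemma \cite{EL,AS}, with weight
$2\Pr(A)$ on each event $A$.

\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by a specified nonempty
subset of a family of independent random variables. Suppose that, for
each event $A$, the events sharing a variable with $A$ (including $A$)
have total probability at most $1/4$. Then with positive probability none
of the events occurs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:class1}]
We may assume that $H$ is connected. Put
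\[
m=k+3,\quad s=2k+1,\quad h=240m,\quad L=2+100ms6^s,\quad K=12L+1.
\]
Since $(k+3)(2k+1)\le21\cdot(3/2)^k$, we have
\begin{equation}\label{eq:K}
K\le7500(k+3)(2k+1)36^k\le157500\cdot54^k\le e^{4m}.
\end{equation}

By Lemma~\ref{lem:match}, $H$ has a matching that covers its vertices of
degree $3$. Attach a pendant edge to each uncovered vertex, and add these
edges to the matching. This gives a supergraph of $H$ with a perfect
matching $N$. Raise all its degrees to $3$ by attaching \emph{legs}, that
is, edges with only one end. Now contract the edges of $N$ and call the
result $X$.

The vertices of $X$ are called \emph{nodes}, and its edges and legs are
called \emph{links}. A node has two \emph{sides}, namely the ends of the
contracted edge, and it has two links on each side. Every node is within
distance $k$ of a node with a leg. The girth of $X$ is at least
$500m>2h$.

\medskip\noindent\textbf{Step 1: a coloring from three splittings.}
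A set $F$ of links is \emph{balanced} if every node has equally many links
of $F$ on its two sides. A \emph{pairing} of a balanced set $F$ divides
the links of $F$ at each node into pairs. The \emph{standard} pairing
pairs links on the same side wherever $F$ has four links; at other nodes
there is no choice. Following the pairs decomposes $F$ into trails, which
we call \emph{lines}. Each line is closed or has a leg at both ends.

A map $\beta:F\to\{0,1\}$ \emph{fits} a pairing if two paired links have
equal values when they are on different sides, and different values when
they are on the same side. In that case $\beta^{-1}(1)$ is balanced. A
line that is not closed has exactly two fitting maps, and the value on
one of its legs selects one of them.

We try to carry out the following construction.
\begin{enumerate}
\item Let $F_1$ be the set of all links. Choose a pairing of $F_1$ and a
fitting map $\beta_1$.
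\item Give $F_2=\beta_1^{-1}(1)$ its standard pairing, and choose a
fitting map $\beta_2$. The set $M=\beta_2^{-1}(1)$ is balanced and has at
most one link on each side of a node.
\item Give $F_3=F_1\setminus M$ its standard pairing, and choose a fitting
map $\beta_3$.
\end{enumerate}
The lines of $F_i$ are the \emph{$i$-lines}. If none of them is closed,
the construction can be completed. Color $M$ with $2$ and color $F_3$ by
$\beta_3$. The two sides of any node then see the same two distinct
colors, and the third color can be put on its edge of $N$. This gives a
$3$-edge coloring of $H$. So it suffices to make the choices in such a way
that no line is closed.

We encode the choices by \emph{labels}. The label of a node consists of
one of the three pairings of its four links, and two bits $\xi_1,\xi_2$
for each of these links. Fix a linear order of the links of $X$. For
$i=1,2$, on an $i$-line with two legs we let $\beta_i$ take the value
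$\xi_i$ on the earlier leg. The bits attached to edges are not used.

\medskip\noindent\textbf{Step 2: random labels on the covering tree.}
Let $\pi:T\to X$ be the universal cover, with legs and sides lifted from
$X$. Two distinct nodes of the tree $T$ with the same image are at
distance greater than $2h$. Order the legs of $T$ according to their
images, breaking ties in a fixed way.

Give the nodes of $T$ independent uniformly random labels, and perform
the construction on $T$. No line is closed. On an infinite line we choose
between the two fitting maps by an additional fair coin. Given all the
pairings of $F_1$, the restrictions of $\beta_1$ to the $1$-lines are
independent and uniform among the fitting maps. Given these as well, the
same holds for $\beta_2$ on the $2$-lines.

The \emph{state} of a node consists of its pairing of $F_1$ and the values
of $\beta_1$ and $\beta_2$ on its links. It determines all three pairings
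at that node.

\begin{claim}\label{cl:markov}
Let $S$ be a finite subtree of $T$, let $f$ be an edge from $S$ to a node
$v\notin S$, and let $i\in\{1,2,3\}$. Condition on any possible states of
the nodes of $S$ for which $f\in F_i$. Then the $i$-line entering $v$
along $f$ leaves by each of the other three links with probability at
least $1/6$ and at most $2/3$.
\end{claim}

\begin{proof}
As $T$ is a tree, a line through $v$ that does not use $f$ avoids $S$, and
distinct pairs at $v$ belong to distinct lines. The conditional law of the
state of $v$ is therefore as follows. The pairing of $F_1$ is uniform. The
pair containing $f$ inherits $\beta_1$ from $f$, and the other pair gets a
uniformly random fitting map. Then $\beta_2$ is chosen on the pairs of
$F_2$ in the same way: it is inherited on a pair containing $f$, and
uniform on any other pair.

For $i=1$ each probability is $1/3$. Let $b$ be the other link on the side
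of $f$, and let $c,d$ be the links on the opposite side. Checking the
three pairings shows that the set of links of $F_2$ at $v$ is uniformly
distributed on
\[
\begin{array}{ll}
\{f,c\},\ \{f,d\},\ \{f,b,c,d\}&\quad\text{if }\beta_1(f)=1,\\[2pt]
\{b,c\},\ \{b,d\},\ \emptyset&\quad\text{if }\beta_1(f)=0.
\end{array}
\]
The first row shows that each probability is $1/3$ for $i=2$.

For $i=3$ we have $f\notin M$. In either row, the set of links of $M$ at
$v$ is then $\{b,c\}$, $\{b,d\}$ or $\emptyset$ with probabilities $1/6$,
$1/6$ and $2/3$. In these cases the $3$-line leaves by $d$, $c$ and $b$,
respectively.
\end{proof}

A \emph{segment} is a path of $T$ contained in a line, and its length is
its number of edges. For a node $y$, let $B_j(y)$ consist of $y$ and all
nodes $z$ such that the path from $y$ to $z$ is a concatenation of at most
$j$ segments, each of length at most $L$. The following facts are
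immediate.
\begin{itemize}
\item $|B_j(y)|\le K^j$, since a segment starting at a given node is
specified by $i$, its first edge and its length.
\item If $z\in B_j(y)$, then $y\in B_j(z)$, $B_l(z)\subseteq B_{j+l}(y)$,
and $B_j(y)$ contains the whole path from $y$ to $z$.
\item The event $z\in B_j(y)$ is determined by the states on that path.
\end{itemize}
Call $y$ \emph{bad} if
\begin{enumerate}
\item[(a)] some segment of length $L$ meets $B_5(y)$, or
\item[(b)] two distinct nodes of $B_6(y)$ have the same image in $X$.
\end{enumerate}

\begin{claim}\label{cl:bad}
Every node $y$ of $T$ is bad with probability at most $1/(4K^6)$.
\end{claim}

\begin{proof}
In the situation of Claim~\ref{cl:markov}, apply
Lemma~\ref{lem:match}(i) to $T$ with $d=4$. It gives a path that starts
with $f$, passes through at most $s$ nodes outside $S$, and ends at a node
with a leg. With probability at least $6^{-s}$, the $i$-line follows this
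path and ends in that leg. So it continues for $s$ further edges with
probability at most $1-6^{-s}$. Conditioning on the states of the nodes
passed and repeating, we see that it continues for $L/2-1=50ms6^s$ further
edges with probability at most $e^{-50m}$.

Suppose that (a) holds, and let $z$ be the node of the segment nearest to
$y$. Then $z\in B_5(y)$, and a segment of length $L/2$ starts at $z$ and
leads away from $y$. There are at most $12$ choices for $i$ and its first
edge. Conditioning on the states on the path from $y$ to $z$ and summing
over $z$, we obtain
\[
\Pr(\text{a})\le12e^{-50m}\sum_z\Pr\bigl(z\in B_5(y)\bigr)\le12K^5e^{-50m}.
\]

Now suppose that (b) holds for $z$ and $z'$. Let $w$ be the last common
node of the paths from $y$ to $z$ and to $z'$. Since $z$ and $z'$ are more
than $2h$ apart, we may assume that $z'$ is at distance greater than $h$
from $w$. Let $u$ be the node at distance $h$ from $z'$ on the path from
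$w$ to $z'$, and let $S$ be the union of the paths from $y$ to $z$ and to
$u$. Then $z,u\in B_6(y)$. The path $P$ from $u$ to $z'$ meets $S$ only in
$u$, and it is a concatenation of at most six segments.

The pair $(z,u)$ determines $z'$, because at most one node with image
$\pi(z)$ is within distance $h$ of $u$. Fix $(z,u)$ and condition on the
states on $S$. There are at most $3^6h^5$ ways to divide $P$ into at most
six subpaths and assign a value of $i$ to each. For each of them, a line
must follow $P$ through at least $h-6$ prescribed inner nodes. By
Claim~\ref{cl:markov}, applied along $P$, this has probability at most
$(2/3)^{h-6}$. Since $\sum_{z,u}\Pr(z,u\in B_6(y))\le K^{12}$, we get
\[
\Pr(\text{b})\le K^{12}\,3^6h^5(2/3)^{h-6}.
\]
We have $m\ge4$, so $h\le e^{2m}$. Also $(2/3)^h\le e^{-97m}$ and
$(9/2)^6\le e^{10}$. By \eqref{eq:K},
\[
K^6\bigl(\Pr(\text{a})+\Pr(\text{b})\bigr)\le12e^{-6m}+e^{10-15m}<\tfrac14.
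\qedhere
\]
\end{proof}

\noindent\textbf{Step 3: return to $X$.}
For a node $x$ of a labelled copy of $T$, define procedures $P_i(x)$ as
follows. The procedure $P_0(x)$ reads the label of $x$. For $i=1,2,3$, the
procedure $P_i(x)$ first runs $P_{i-1}(x)$. It then takes the links of
$F_i$ at $x$ in the fixed order, and follows the $i$-line along each of
them until it reaches a leg. At each node $z$ on the way it runs
$P_{i-1}(z)$ to learn how the line continues.

This is well defined by induction. Indeed, for $i=1,2$, a completed
$P_i(x)$ has found both legs of every $i$-line through $x$ and has read
their bits. So it knows $\beta_i$ at $x$, and hence the pairing of
$F_{i+1}$ at $x$.

The \emph{run from $x$} is $P_3(x)$ with the following stopping rule. It
\emph{fails}, and stops at once, if one of its procedures has followed a
line for $L$ edges in one direction, or if it is about to read a node
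whose image equals that of a different node already read. A run reads at
most $(4L+1)^3\le K^3$ nodes, and these have distinct images. In
particular it never compares two legs with the same image. Hence runs
commute with the deck transformations of $\pi$.

Consider the random labels of Step 2. All nodes that the run from $x$
reads, or is about to read, lie in $B_3(x)$. Its procedures start to
follow lines only at nodes of $B_2(x)$. So if the run reads $y$ and fails,
then $x\in B_3(y)$ and $y$ is bad. By Claim~\ref{cl:bad}, every node $y$
of $T$ satisfies
\begin{equation}\label{eq:load}
\sum_{x\in V(T)}\Pr(\text{the run from $x$ reads $y$ and fails})
\le K^3\cdot\frac1{4K^6}=\frac1{4K^3}.
\end{equation}

A \emph{record} is a triple $(x,S,\sigma)$, where $S$ is the set of nodes
read by a failing run from $x$ and $\sigma$ gives their labels. The run
from $x$ is the same for all labellings that extend $\sigma$. Thus
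distinct records with the same $x$ describe disjoint events.

Now give the nodes of $X$ independent uniformly random labels $\omega$.
Choose one lift of each node of $X$. For each of the finitely many records
$(x,S,\sigma)$ in which $x$ is a chosen lift, consider the event
\[
\omega(\pi(z))=\sigma(z)\quad\text{for all }z\in S.
\]
Since $\pi$ is injective on $S$, this event has the same probability as
the event that the random labelling of $T$ extends $\sigma$.

Fix a node $y$ of $T$. If one of these events involves the label of
$\pi(y)$, then a deck transformation carries its record to a record whose
set contains $y$. Different records are carried to different records,
because we chose one lift of each node and a deck transformation fixing a
node is the identity. By \eqref{eq:load}, the events involving the label
of $\pi(y)$ have total probability at most $1/(4K^3)$. Each event involves
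at most $K^3$ labels. By Lemma~\ref{lem:lll}, there is a labelling
$\omega$ of $X$ for which none of the events occurs.

Label $T$ by $\omega\circ\pi$. No run from a chosen lift fails, and so no
run fails at all. A closed $1$-line of $X$ would lift to an infinite
$1$-line of $T$ and make some run fail. Hence no $1$-line of $X$ is
closed, and $\beta_1$ is defined on $X$. Its lift is the map $\beta_1$
computed by the runs, since $\pi$ preserves the order of the two legs of
each line. The same argument now applies to the $2$-lines and $\beta_2$,
and then to the $3$-lines. Thus no line of $X$ is closed, and Step 1 gives
a $3$-edge coloring of $H$.
\end{proof}

\begin{corollary}\label{cor:net}
Let $G$ have maximum degree at most $3$ and girth at least $1000(k+3)$.
Then $G-R$ is $3$-edge colorable for every maximal $k$-separated set $R$
of edges.
\end{corollary}

\begin{proof}
By maximality, every edge is within distance $k-1$ of an edge of $R$. So
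every non-isolated vertex is within distance $k$ of an end of an edge of
$R$, and a shortest path to the set of these ends uses no edge of $R$.
The ends have degree at most $2$ in $G-R$, so Theorem~\ref{thm:class1}
applies.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:delta}}

A \emph{near-coloring} of $G$ with $\Delta$ colors assigns, at each vertex
$u$, distinct colors $c_u(f)\in\mathbb Z_\Delta$ to the edges $f$ incident
with $u$. An edge $f=uv$ is \emph{faulty} if $c_u(f)\ne c_v(f)$. If $G$
has maximum degree at most $\Delta$, then every $\Delta$-edge coloring of
$G-R$ extends to a near-coloring of $G$ whose faulty edges lie in $R$.

\begin{lemma}\label{lem:spread}
Let $a$ be a positive integer, and let $G$ have girth greater than $a$.
Suppose that $G$ has a near-coloring with $\Delta\ge3$ colors whose faulty
edges form an $a$-separated set, and that the two colors of each faulty
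edge differ by $\pm1$. Then $\chi_c'(G)\le\Delta+\Delta/a$.
\end{lemma}

\begin{proof}
Cut each faulty edge $f=uv$ into two pendant edges, $f_u$ at $u$ and $f_v$
at $v$, named so that $c_v(f)=c_u(f)+1$. We obtain a graph $G'$ with a
proper edge coloring $c$. The new pendant edges are pairwise at distance
at least $a+1$ in the line graph of $G'$. For an edge $f'$ of $G'$, let
$\rho(f')$ be its distance in this line graph from the set of all the
edges $f_u$. Put
\[
\varphi(f')=c(f')+\max\Bigl\{0,\,1-\frac{\rho(f')}{a+1}\Bigr\}
\in\mathbb R/\Delta\mathbb Z.
\]
Then $\varphi(f_u)=\varphi(f_v)$ for every faulty edge, so $\varphi$ is
defined on the edges of $G$. Adjacent edges receive points at distance at
least $1-1/(a+1)$. Scale the circle by $(a+1)/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:net} with $k=3p$ gives a near-coloring with three
colors whose faulty edges are $3p$-separated. Any two distinct elements of
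$\mathbb Z_3$ differ by $\pm1$. So Lemma~\ref{lem:spread} gives
$\chi_c'(G)\le3+3/(3p)$.
\end{proof}

For larger degrees we divide the graph into matchings and subgraphs of
maximum degree $3$. The next lemma supplies the vertices of small degree
that this requires. Its proof uses Haxell's theorem \cite{Haxell}: if the
vertices of a graph of maximum degree at most $D$, where $D\ge1$, are
partitioned into classes of size at least $2D$, then some independent set
meets every class. That theorem was also used in \cite{KKS}.

\begin{lemma}\label{lem:holes}
Let $a$ be a positive integer, $b=4a+\lceil a\log_2\Delta\rceil+2$ and
$k=3b$. Let $G$ have maximum degree at most $\Delta$ and girth at least
$1000(k+3)$, and let $R$ be a $3a$-separated set of edges. Let
$G_1,\dots,G_t$ be edge-disjoint subgraphs of $G-R$, where $G_j$ has
maximum degree at most $d_j$ and $d_j\ge3$. Then edges of these subgraphs
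can be added to $R$ to form an $a$-separated set $R'$ such that, in each
$G_j-R'$, every vertex is within distance $k$ of a vertex of degree less
than $d_j$.
\end{lemma}

\begin{proof}
Call an edge \emph{free} if its distance in $G$ from every edge of $R$ is
at least $a$. Every path of length $4a$ contains a free edge. Otherwise
each of its edges is within distance $a-1$ of an edge of $R$. For
consecutive edges of the path, these edges of $R$ are within distance
$2a$, and so they coincide. The ends of the path are then within distance
$2a+1$, which contradicts the girth assumption.

Call a vertex of $G_j$ \emph{deep} if all vertices in its ball of radius
$b$ in $G_j$ have degree $d_j$ in $G_j$. In each $G_j$ choose a maximal
set of deep vertices whose pairwise distances in $G_j$ exceed $2b$. The
balls of radius $b$ around the chosen vertices are pairwise edge-disjoint
trees. Each contains at least $2^{b-4a}\ge4\Delta^a$ disjoint paths of
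length $4a$, and hence at least $4\Delta^a$ free edges.

An edge of $G$ is at distance less than $a$ from at most $2\Delta^a$ other
edges. By Haxell's theorem, we can choose one free edge from each ball so
that the chosen edges are $a$-separated. Add them to $R$. In $G_j$, a deep
vertex is within distance $3b$ of an end of a chosen edge of $G_j$, and
any other vertex is within distance $b$ of a vertex of degree less than
$d_j$. If such a path uses an edge of $R'$, stop it at the first end of
such an edge. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
By Theorem~\ref{thm:main} we may assume that $\Delta\ge4$. Let
$a=p\Delta$. We first find a $5a$-separated set $R$ such that $G-R$ is
$\Delta$-edge colorable. Starting from $R=\emptyset$, we enlarge $R$ in
five rounds. In these rounds Lemma~\ref{lem:holes} is used with the
parameters $405a$, $135a$, $45a$, $15a$ and $5a$, in this order, and the
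edges added to $R$ are deleted. The girth required is $O(a\log\Delta)$,
which we have if $C$ is large enough.

The first round is needed only if $\Delta$ is odd. Apply
Lemma~\ref{lem:holes} to $G$ with $d_1=\Delta$, and then remove a matching
given by Lemma~\ref{lem:match}. For either parity, what remains has
maximum degree at most $2\lfloor\Delta/2\rfloor$. By Petersen's $2$-factor
theorem, it decomposes into $\lfloor\Delta/2\rfloor$ subgraphs of maximum
degree at most $2$. Group these into subgraphs $G_j$ of maximum degree at
most $d_j$, where $d_j\in\{4,6\}$ and
$\sum d_j=2\lfloor\Delta/2\rfloor$.

In each of the next three rounds, apply Lemma~\ref{lem:holes} to the
subgraphs with $d_j>3$. From each of them remove a matching given by
Lemma~\ref{lem:match}, and decrease $d_j$ by one. Now all $d_j$ equal $3$.
In the last round apply Lemma~\ref{lem:holes} to all the subgraphs, and
color each of them by Theorem~\ref{thm:class1}. Using a separate color for
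each removed matching, we have colored $G-R$ with $\Delta$ colors.

Extend this coloring to a near-coloring of $G$. We next replace each fault
by faults between consecutive colors. Let $f=uv$ be faulty. After a cyclic
renaming of the colors, $c_v(f)=0$ and $c_u(f)=j$ with
$1\le j\le\Delta-1$. At $u$, give $f$ the color $0$, and replace color $i$
by $i+1$ for $0\le i<j$. For each edge $uu_1$ whose color at $u$ was
changed from $i$ to $i+1$, take the longest path $uu_1\cdots u_\ell$ with
$\ell\le a+1$ whose edges originally had colors $i$ and $i+1$ alternately.
Interchange these two colors at each of $u_1,\dots,u_{\min\{\ell,a\}}$.
This leaves no fault on the path if $\ell\le a$. Otherwise the only fault
on it is $u_au_{a+1}$, with colors $i$ and $i+1$.

By the girth assumption and the separation of $R$, all these paths are
disjoint except for common initial vertices, and they contain no other
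ends of edges of $R$. So the changes do not interfere with each other. Two
new faulty edges are at distance $2a$ if they come from the same edge of
$R$, and at distance at least $5a-2(a+1)\ge a$ otherwise.
Lemma~\ref{lem:spread} gives
$\chi_c'(G)\le\Delta+\Delta/a=\Delta+1/p$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

Ma\v caj and Maz\'ak \cite{MM} proved lower bounds on the circular
chromatic index of snarks in terms of their order. We need a bound in
terms of distances, which follows from a familiar rounding argument.

\begin{lemma}\label{lem:round}
Let $G$ have maximum degree $\Delta$ and $\chi'(G)>\Delta$, and let $f_0$
be an edge. Suppose that every edge is the last term of a sequence
$f_0,f_1,\dots,f_j$ with $j\le D$, in which consecutive edges share a
vertex of degree $\Delta$. Then $\chi_c'(G)>\Delta+1/(2D+1)$.
\end{lemma}

\begin{proof}
Put $\delta=1/(2D+1)$ and $r=\Delta+\delta$. Suppose that $c$ is a circular
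$r$-edge coloring, with $c(f_0)=0$. Let
$\varphi=\Delta c/r$, which takes values in $\mathbb R/\Delta\mathbb Z$.

The colors at a vertex of degree $\Delta$ divide the circle of length $r$
into $\Delta$ arcs of length at least $1$. So for two edges $f,f'$ at this
vertex, $c(f')-c(f)$ lies in $[i,i+\delta]$ for some integer $i$ with
$1\le i<\Delta$. It follows that $\varphi(f')-\varphi(f)$ is within
$\delta$ of an integer. Hence every value of $\varphi$ is within $D\delta$
of an integer.

The values of $\varphi$ on adjacent edges are at distance at least
$\Delta/r>1-\delta=2D\delta$. Rounding $\varphi$ therefore gives a proper
edge coloring with $\Delta$ colors, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q$ be a $\Delta$-regular graph of girth $g$ with as few vertices as
possible, say $n$. Such a graph exists and has diameter at most $g$
\cite{ES}, and it is $2$-connected \cite{FHR}. Fix a vertex $v$ of $Q$.

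For (i), let $G$ be obtained by subdividing an edge of $Q$ that lies
outside a breadth-first spanning tree rooted at $v$. If $n$ is even, then
$G$ has $\Delta n/2+1$ edges, and its matchings have at most $n/2$ edges.
If $n$ is odd, then the $n$ original vertices span
$\Delta n/2-1>\Delta(n-1)/2$ edges. In both cases $\chi'(G)>\Delta$.
Following the tree from an edge $f_0$ at $v$, we can apply
Lemma~\ref{lem:round} with $D=g+1$.

For (ii), take $\Delta=3$. Replace each vertex of the Petersen graph by a
copy of the connected graph $Q-v$, attaching its three edges to the three
neighbors of $v$. The resulting graph $G$ is cubic and $2$-edge connected.
Its girth is at least $g$, because two neighbors of $v$ are at distance at
least $g-2$ in $Q-v$. Each copy has odd order, so in a $3$-edge coloring
of $G$ the three edges leaving it would have distinct colors. This would
give a $3$-edge coloring of the Petersen graph. Hence $\chi'(G)>3$.

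Every vertex of $G$ is within distance $g-1$ of an end of one of the $15$
original edges. For each of these edges, a shortest path contains at most
$2g$ such vertices. So $G$ has diameter less than $30g$, and
Lemma~\ref{lem:round} applies with $D=30g$.
\end{proof}

For $\Delta=3$, every vertex of the graph in part (i) is within distance
$g+1$ of the vertex of degree $2$. So the linear girth bound in
Theorem~\ref{thm:class1} is also optimal up to a constant factor. We expect
that theorem to hold for all degrees.

\begin{conjecture}\label{conj}
For every $\Delta\ge3$ there is a constant $C_\Delta$ with the following
property. If a graph has maximum degree at most $\Delta$ and girth at
least $C_\Delta k$, and each of its vertices is within distance $k$ of a
vertex of degree less than $\Delta$, then it is $\Delta$-edge colorable.
\end{conjecture}

The proof of Theorem~\ref{thm:delta} does not establish
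Conjecture~\ref{conj}, since it creates new vertices of small degree in
each round. The constants in Corollary~\ref{cor:theta} also remain open.
Our results place the limit points of $g\,\epsilon_3(g)$ between $1/2$ and
$3000$. We do not know whether this sequence converges, or how the optimal
constant in Theorem~\ref{thm:delta} depends on $\Delta$.

\begin{thebibliography}{99}

\bibitem{AGGHTZ}
P.~Afshani, M.~Ghandehari, M.~Ghandehari, H.~Hatami, R.~Tusserkani and X.~Zhu.
Circular chromatic index of graphs of maximum degree 3.
\emph{J. Graph Theory}, 49:325--335, 2005.

\bibitem{Alon}
N.~Alon.
A simple algorithm for edge-coloring bipartite multigraphs.
\emph{Inform. Process. Lett.}, 85:301--302, 2003.

\bibitem{AS}
N.~Alon and J.H.~Spencer.
\emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{Bernshteyn}
A.~Bernshteyn.
Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics.
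\emph{Invent. Math.}, 233:495--542, 2023.

\bibitem{BGR}
S.~Brandt, C.~Grunau and V.~Rozho\v n.
The randomized local computation complexity of the Lov\'asz Local Lemma.
In \emph{Proc. ACM Symposium on Principles of Distributed Computing}, 2021.

\bibitem{EL}
P.~Erd\H os and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{ES}
P.~Erd\H os and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe},
12:251--257, 1963.

\bibitem{FHR}
H.-L.~Fu, K.-C.~Huang and C.A.~Rodger.
Connectivity of cages.
\emph{J. Graph Theory}, 24:187--191, 1997.

\bibitem{Gabow}
H.N.~Gabow.
Using Euler partitions to edge color bipartite multigraphs.
\emph{Internat. J. Comput. Inform. Sci.}, 5:345--355, 1976.

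\bibitem{Haxell}
P.E.~Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{KKS}
T.~Kaiser, D.~Kr\'al' and R.~\v Skrekovski.
A revival of the girth conjecture.
\emph{J. Combin. Theory Ser. B}, 92:41--53, 2004.

\bibitem{KKSZ}
T.~Kaiser, D.~Kr\'al', R.~\v Skrekovski and X.~Zhu.
The circular chromatic index of graphs of high girth.
\emph{J. Combin. Theory Ser. B}, 97:1--13, 2007.

\bibitem{Kochol}
M.~Kochol.
Snarks without small cycles.
\emph{J. Combin. Theory Ser. B}, 67:34--47, 1996.

\bibitem{KMMS}
D.~Kr\'al', E.~M\'a\v cajov\'a, J.~Maz\'ak and J.-S.~Sereni.
Circular edge-colorings of cubic graphs with girth six.
\emph{J. Combin. Theory Ser. B}, 100:351--358, 2010.

\bibitem{LP}
L.~Lov\'asz and M.D.~Plummer.
\emph{Matching Theory}. North-Holland, 1986.

\bibitem{MM}
M.~Ma\v caj and J.~Maz\'ak.
Asymptotic lower bounds on circular chromatic index of snarks.
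\emph{Electron. J. Combin.}, 20(2):P2, 2013.

\bibitem{Zhu}
X.~Zhu.
Circular chromatic number: a survey.
\emph{Discrete Math.}, 229:371--410, 2001.

\end{thebibliography}

\end{document}
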